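\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\hG}{\hat G}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fr}{\mathrm{Fr}}
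\newcommand{\std}{\mathrm{std}}
\newcommand{\ad}{\mathrm{ad}}

\title[Integral kernels and multiplicativity]{On Integral Braverman--Kazhdan Kernels and Unconditional Multiplicativity of $\gamma$-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shahidi and Sokurski proved multiplicativity of $\gamma$-factors in the Braverman--Kazhdan/Ng\^o program, assuming that the Fourier transforms exist and commute with the Harish-Chandra transform. We remove both assumptions, for all connected reductive groups over all non-archimedean local fields. The Fourier kernels are built from Fargues--Scholze parameters. We prove that they take values in $\overline{\bZ}[1/p]$, and that commutativity and multiplicativity hold over every algebra over this ring. We also show that multiplicativity is forced by the global functional equation. For split groups over function fields, the unramified factors and the functional equation for cusp forms characterize our kernels, up to translation by a constant central element.
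\end{abstract}

\maketitle

\section*{Introduction}

A $\gamma$-factor should not change under parabolic induction. This property, called multiplicativity, reduces the computation of local factors to supercuspidal data. It is also one of the axioms by which factors of different origins are identified with each other \cite{Sha,GaL}. In the program of Braverman--Kazhdan \cite{BK}, L.~Lafforgue \cite{LL} and Ng\^o \cite{Ngo}, the $\gamma$-factors attached to a reductive group $G$ and a representation $\rho$ of its $L$-group are to come from a Fourier transform $\sF^\rho$ with an invariant kernel $J^\rho$. Let $P=LN$ be a parabolic subgroup and $\rho_L$ the restriction of $\rho$ to ${}^LL$. Shahidi and Sokurski \cite[\S5]{SS} proved multiplicativity in this setting, for split $G$ and irreducible complex representations of $L$, under two assumptions. The first is that $\sF^\rho$ and $\sF^{\rho_L}$ exist and give local functional equations. The second is that they commute with the Harish-Chandra transform $\Phi\mapsto\Phi_P$:
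\begin{equation}\label{comm}
(\sF^\rho\Phi)_P=\sF^{\rho_L}(\Phi_P).
\end{equation}

In this paper we remove both assumptions. The group is any connected reductive group, and the non-archimedean local field may have any characteristic. We construct $J^\rho$ and show that it takes values in $\Lambda=\overline{\bZ}[1/p]$, where $p$ is the residue characteristic. Our main result, Theorem \ref{main}, proves \eqref{comm} over every $\Lambda$-algebra $R$, together with
\[
\gamma(\Ind_P^G\sigma,J^\rho)=\Ind_P^G\,\gamma(\sigma,J^{\rho_L})
\]
for every smooth $R[L]$-module $\sigma$. Representations modulo $\ell\neq p$ and families of representations are thus included. For split $G$ the transform preserves a Schwartz space which contains the basic function, consists of functions with relatively compact support in the monoid of $\rho$, and is mapped onto the Schwartz space of $L$ (Theorem \ref{schwartz}).

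One may ask whether another definition of the kernels could lose multiplicativity. We show, for split groups, that this cannot happen if the definition gives the right unramified factors and the global functional equation. Over a function field, the functional equation for cusp forms holds for our kernels and their translates by constant central elements, and for no others (Theorem \ref{ff}). Over a number field, the functional equation for all automorphic representations implies \eqref{comm} and determines the kernels (Theorem \ref{nf}). Multiplicativity is a hypothesis in the uniqueness theorems of \cite{Sha,GaL}. Here it is a conclusion.

The closest earlier results are as follows. L.~Lafforgue \cite{LL} studied Fourier transforms defined spectrally from given local factors. Getz, Guti\'errez Terradillos, Hosseinijafari, Slipper, Xi, Yao and Zhao \cite{G+} constructed a unitary $\rho$-Fourier transform, assuming the tempered local Langlands correspondence. Hsu and Yao \cite{HY} developed the corresponding Schwartz space. They need a further assumption on the $\gamma$-factors of non-supercuspidal discrete series, which is itself a case of multiplicativity. These works have complex coefficients and are unconditional for general linear groups. Explicit kernels for $SL_2$ and $GL_2$ are due to Luo and Ng\^o \cite{LN}; see also \cite{Luo}.

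The idea of pulling back the Godement--Jacquet kernel along a functorial lift is that of \cite{BK}. We use the lift supplied by the semisimple parameters of Fargues and Scholze \cite{FS}, and of Genestier and Lafforgue \cite{GeL} in positive characteristic. That the Galois $\gamma$-factors of these parameters are multiplicative for irreducible complex representations is immediate from their work. Our proof of integrality relies on Scholze's independence of $\ell$ \cite{Sch} and on the work of Helm and Moss \cite{He,HM}. Over $\bC$, the descent of the Bernstein center to a Levi subgroup is classical \cite{BD}, and over flat noetherian $\bZ[1/p]$-algebras it is in \cite[\S4]{DHKM}. We obtain it over any $R$ from a contraction argument, which proves a $p$-adic analogue of the Braverman--Kazhdan vanishing property over finite fields (cf.\ \cite{Ch}).

Some parts of the program are not reached. Our $L$- and $\varepsilon$-factors are those of semisimple parameters, so our Schwartz space is in general larger than that of \cite{HY}. This does not affect $\gamma$-factors, which are insensitive to monodromy. We prove neither an $L^2$-theory nor a closed formula for $J^\rho$, and over number fields the global functional equation is a hypothesis.

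Section 1 defines kernels and their $\gamma$-factors and reviews the case of $GL_n$. The kernel $J^\rho$ is constructed in Section 2, and multiplicativity is proved in Section 3. Section 4 treats the Schwartz space and the monoid, and Section 5 the examples of tori and the basic function. The global results occupy Section 6.

\section{Kernels and the case of $GL_n$}

Let $k$ be a non-archimedean local field with uniformizer $\varpi$ and residue field of cardinality $q$ and characteristic $p$. Fix a character $\psi\ne1$ of $k$. Let $G$ be a connected reductive group over $k$ with a character $\nu:G\to\bG_m$. Until Section 6 we use the same letter for a group and its $k$-points. Put $\deg g=\val\nu(g)$. For a function or distribution $\Phi$, let $\Phi_m$ be its restriction to $\{\deg=m\}$, and let $\Phi^\vee(g)=\Phi(g^{-1})$. By $\Phi_m^\vee$ we mean $(\Phi_m)^\vee$.

Let $R$ be a commutative $\bZ[q^{\pm1/2}]$-algebra. Haar measures are chosen so that open pro-$p$ subgroups have volume in $p^{\bZ}$. For a pro-$p$ subgroup $K$, let $e_K$ be its Haar measure of mass one. The Bernstein center $\sZ(G,R)$ is the commutative ring of conjugation invariant distributions $z$ with $z*C_c^\infty(G,R)\subset C_c^\infty(G,R)$. Equivalently, it is the ring of endomorphisms of $C_c^\infty(G,R)$ commuting with left and right translations. It acts on every smooth $R[G]$-module. Through its action on irreducible representations, $\sZ(G,\bC)$ is the ring of regular functions on the variety of cuspidal supports \cite{BD}.

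Let $C_+^\infty(G,R)$ consist of the functions $\Phi$, bi-invariant under some compact open subgroup, such that each $\Phi_m$ has compact support and $\Phi_m=0$ for $m\ll0$. A uniformly smooth function with relatively compact support in the monoid of the program has this property, because $\nu$ extends to the monoid and $G$ is the locus $\nu\neq0$.

\begin{definition}
A \emph{kernel} is a conjugation invariant $R$-valued distribution $J$ on $G$ such that $J*C_c^\infty(G,R)\subset C_+^\infty(G,R)$.
\end{definition}

Thus each $J_m$ lies in $\sZ(G,R)$, and for each open pro-$p$ subgroup $K$ we have $J_m*e_K=0$ for $m\ll0$. Kernels form a commutative ring which contains $\sZ(G,R)$ and acts on $C^\infty_+(G,R)$, all sums being finite in each degree.

Let $\Sigma$ be the set of $E\in\sZ(G,R)$ with finitely many nonzero components $E_m$, the lowest and the highest of which are units. It is stable under products and under $\vee$. By the geometric series, its elements are invertible in the ring of kernels. Put
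\[
\sR(G,R)=\{E^{-1}*f:\ E\in\Sigma,\ f\in C_c^\infty(G,R)\}\subset C_+^\infty(G,R),
\]
and define the \emph{Fourier transform} of a kernel $J$ on this space by
\begin{equation}\label{FT}
\sF_J(E^{-1}*f)=(E^\vee)^{-1}*J*f^\vee .
\end{equation}
This is well defined, since $E'*f=E*f'$ implies $E'^\vee*f^\vee=E^\vee*f'^\vee$. On $C_c^\infty$ it is the usual $\sF_Jf(x)=\int J(xy)f(y)\,dy$. We call $J$ \emph{rational} if $E*J\in\sZ(G,R)$ for some $E\in\Sigma$. In that case $\sF_J$ preserves $\sR(G,R)$, which therefore contains the space $C_c^\infty+\sF_J(C_c^\infty)$ used in \cite{SS}.

For a smooth $R[G]$-module $\pi$, and for $\Phi$ a kernel or an element of $C_+^\infty(G,R)$, form the series
\[
Z(\Phi,\pi)=\sum_m\pi(\Phi_m)X^m,\qquad Z^\vee(\Phi,\pi)=\sum_m\pi(\Phi_m^\vee)X^{-m}.
\]
The \emph{$\gamma$-factor} is $\gamma(\pi,J)=Z^\vee(J,\pi)$. Its coefficients lie in $\operatorname{End}_G(\pi)$. For $\Phi=E^{-1}*f$, formula \eqref{FT} gives
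\begin{equation}\label{FE}
Z(E,\pi)Z(\Phi,\pi)=Z(f,\pi),\qquad Z(E,\pi)Z^\vee(\sF_J\Phi,\pi)=\gamma(\pi,J)Z(f,\pi).
\end{equation}
This is the local functional equation $Z^\vee(\sF_J\Phi,\pi)=\gamma(\pi,J)Z(\Phi,\pi)$ with its denominator cleared.

When $R=\bC$ we put $X=q^{1/2-s}$. The matrix entries of $Z(\Phi,\pi)$ are then the zeta integrals $\int\Phi(g)c(g)|\nu(g)|^{s-1/2}dg$, with $c$ a matrix coefficient. For $z\in\sZ(G,\bC)$ and irreducible $\pi$, $Z(z,\pi)$ is the scalar by which $z$ acts on $\pi\otimes|\nu|^{s-1/2}$. A complex kernel is determined by its $\gamma$-factors on irreducible representations, and these are rational in $X$ if the kernel is rational.

\subsection{The standard kernel}
Take $G=GL_n$ and $\nu=\det$. With $d^+g$ the self-dual measure on $M_n(k)$, put
\[
J^{\std}=\psi(\operatorname{tr}g)\,|\det g|^{-n/2}\,d^+g .
\]
Its Fourier transform sends $|\det|^{n/2}\phi$ to $|\det|^{n/2}\hat\phi$ for $\phi\in C_c^\infty(G)$. Hence $J^\std$ is a kernel over $\bZ[q^{\pm1/2},\mu_{p^\infty}]$, and its $\gamma$-factors are those of Godement and Jacquet \cite{GJ}.

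Let $W_k$ be the Weil group, $I_k$ the inertia group and $\Fr$ a geometric Frobenius element. For a semisimple smooth complex representation $V$ of $W_k$, expand in powers of $X^{-1}$:
\[
\gamma(s,V,\psi)=\varepsilon(s,V,\psi)\frac{L(1-s,V^\vee)}{L(s,V)}=\sum_m\gamma_m(V)X^{-m}.
\]
By the local Langlands correspondence for $GL_n$, the element $(J^\std_m)^\vee$ acts by $\gamma_m(V)$ on each irreducible representation with semisimplified parameter $V$.

Let $\ell\ne p$ be a prime. Identify $\bC$, in any way, with an algebraic closure of the fraction field of the Witt ring $W(\overline{\bF}_\ell)$, and let $\Lambda_\ell\subset\bC$ be the integral closure of $W(\overline{\bF}_\ell)$. The next lemma is a form of the interpolation of $\gamma$-factors due to Helm and Moss \cite{HM2}.

\begin{lemma}\label{galois}
Fix $m$, $n$, and an open subgroup $H$ of wild inertia that is normal in $W_k$. There are $w_1,\dots,w_r\in W_k$ and a regular function $h$ on $GL_n^r$ over $\Lambda_\ell$, invariant under simultaneous conjugation, such that
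\[
\gamma_m(V)=h(V(w_1),\dots,V(w_r))
\]
for all semisimple $n$-dimensional $V$ trivial on $H$.
\end{lemma}

\begin{proof}
Suppose $\operatorname{char}k=0$. By \cite{He,HM}, the semisimplified local Langlands correspondence identifies the Bernstein center of $GL_n$ over $W(\overline{\bF}_\ell)$ with the ring of $GL_n$-invariant functions on the moduli scheme of $n$-dimensional $\ell$-adically continuous representations of $W_k$. The normalization of the correspondence is immaterial once $q^{1/2}$ is adjoined. Applying this to $(J_m^\std)^\vee$, we see that $\gamma_m$ is an invariant function on that scheme over $\Lambda_\ell$. Since $\pi_1(GL_n)$ has no torsion, \cite[Theorem VIII.3.6]{FS} identifies the ring of invariant functions for $W_k/H$ with the excursion algebra. Every element of the latter has the stated form.

Suppose $\operatorname{char}k=p$. Choose $j$ such that $H$ contains the ramification group $I_k^j$. By \cite[\S\S3.5--3.7]{De2}, there are a local field $k'$ of characteristic zero, a character $\psi'$ of $k'$, and an isomorphism $W_k/I_k^j\simeq W_{k'}/I_{k'}^j$ preserving $L$- and $\varepsilon$-factors. This reduces us to the first case.
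\end{proof}

\section{The general case; construction of $J^\rho$}

We use a finite Galois form of ${}^LG$. Let $\rho:{}^LG\to GL_n(\bC)$ be an algebraic representation with $\rho(\nu^\vee(t))=t\cdot\mathrm{Id}$. It need not be irreducible or faithful. For a Levi subgroup $L$, the pair $(\nu|_L,\rho_L)$ satisfies the same condition.

Fargues and Scholze attach a semisimple parameter $\varphi_\pi:W_k\to{}^LG$ to each irreducible smooth complex representation $\pi$ of $G$. We normalize class field theory so that $\Fr$ corresponds to a uniformizer, and we use the following facts.
\begin{enumerate}
\item[(F1)] The map $\pi\mapsto\varphi_\pi$ is the usual one for tori, and the semisimplification of the usual one for $GL_n$. It is compatible with twists by characters and with contragredients. If $\pi$ is a subquotient of the normalized induction $\Ind_P^G\sigma$, with $\sigma$ irreducible, then $\varphi_\pi$ is the composite of $\varphi_\sigma$ with ${}^LL\to{}^LG$ \cite[Theorem I.9.6]{FS}.
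\item[(F2)] Let $h$ be a regular function on $({}^LG)^r$ over $\Lambda_\ell$, invariant under conjugation by $\hG$, and let $w_i\in W_k$. There is an element of $\sZ(G,\Lambda_\ell)$, an excursion operator, acting on each $\pi$ by $h(\varphi_\pi(w_1),\dots,\varphi_\pi(w_r))$ \cite[Theorem VIII.4.1, \S\S IX.4--5]{FS}.
\item[(F3)] The parameter $\varphi_\pi$ depends neither on $\ell$ nor on the identification made with $\bC$ \cite[Theorems 1.1 and 1.2]{Sch}.
\end{enumerate}

Put $V_\pi=\rho\circ\varphi_\pi$, and consider the functions
\begin{align*}
A(\pi)&=\det(1-q^{-1/2}\Fr\mid V_\pi^{I_k}),& \varepsilon(\pi)&=\varepsilon(\tfrac12,V_\pi,\psi),\\
B(\pi)&=\det(1-q^{-1/2}\Fr^{-1}\mid V_\pi^{I_k}),& D(\pi)&=\det(1-q^{-1/2}\Fr^{-1}\mid V_\pi).
\end{align*}
They belong to $\sZ(G,\bC)$. Indeed, let $(M,\tau)$ be a cuspidal datum. Decompose $\rho_M=\bigoplus\rho_\mu$ under the connected center of ${}^LM$, a torus whose points $t$ parametrize the unramified characters $\chi_t$ of $M$. By (F1), the constituents $\pi$ of $\Ind(\tau\otimes\chi_t)$ satisfy
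\begin{equation}\label{family}
V_\pi=\bigoplus_\mu(\rho_\mu\circ\varphi_\tau)\otimes\mu(t)^{\val}.
\end{equation}
So the four functions are regular in $t$, as is $D/B$.

Since $V_{\pi\otimes|\nu|^s}=V_\pi\otimes|\cdot|^s$, we have
\begin{equation}\label{mellin}
\begin{gathered}
Z(A,\pi)=L(s,V_\pi)^{-1},\qquad Z(B,\pi)=L(1-s,V_\pi^\vee)^{-1},\\
Z(\varepsilon,\pi)=\varepsilon(s,V_\pi,\psi).
\end{gathered}
\end{equation}
For the same reason, each of $A$, $B^\vee$ and $D^\vee$ equals $1$ plus terms of degrees $1,\dots,n$. They are therefore invertible as kernels. We define
\begin{equation}\label{Jrho}
J^\rho=\varepsilon^\vee*A^\vee*(B^\vee)^{-1},\qquad \sF^\rho=\sF_{J^\rho}.
\end{equation}

\begin{proposition}\label{integral}
The distribution $J^\rho$ is a rational kernel over $\Lambda=\overline{\bZ}[1/p]\subset\bC$. For every irreducible complex $\pi$ one has $\gamma(\pi,J^\rho)=\gamma(s,V_\pi,\psi)$.
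\end{proposition}

\begin{proof}
The formula for $\gamma$ follows from \eqref{mellin}. Fix $m$ and an open pro-$p$ subgroup $K$. The irreducible $\pi$ with $\pi^K\ne0$ lie in finitely many Bernstein components. By \eqref{family}, their $V_\pi$ are all trivial on one subgroup $H$ as in Lemma \ref{galois}. Take $h$ and the $w_i$ from that lemma. After choosing a stable lattice, we may assume that $\rho$ is defined over $\Lambda_\ell$. Applying (F2) to $h\circ\rho$ gives $z\in\sZ(G,\Lambda_\ell)$ acting by $\gamma_m(V_\pi)$ on all these $\pi$. Hence
\[
(J_m^\rho)^\vee*1_K=z*1_K,
\]
and the values of $J^\rho$ on cosets of $K$ lie in $\Lambda_\ell$.

By (F3), this holds for every $\ell\neq p$ and every identification with $\bC$. A transcendental number is non-integral under some identification, and so is an algebraic number with a pole above $\ell$. The values therefore lie in $\Lambda$.

The same argument applies to the components of $D$, and to the functions $\det V_\pi(\Fr)^{\pm1}$. Thus $D^\vee\in\Sigma$ over $\Lambda$. Since $B$ divides $D$, the $\Lambda$-valued kernel $D^\vee*J^\rho$ lies in $\sZ(G,\bC)$, hence in $\sZ(G,\Lambda)$.
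\end{proof}

By extension of scalars, $J^\rho$ is a rational kernel over every $\Lambda$-algebra. For the standard representation of $GL_n$ it equals $J^\std$.

\section{Multiplicativity}

\subsection{The Harish-Chandra transform}
Let $P=LN$ be a parabolic subgroup with modulus character $\delta_P$ and opposite $\bar P=L\bar N$. For $\Phi\in C_+^\infty(G,R)$ put
\[
\Phi_P(l)=\delta_P^{-1/2}(l)\int_N\Phi(nl)\,dn=\delta_P^{1/2}(l)\int_N\Phi(ln)\,dn .
\]
The integrands have compact support, since $\nu$ is trivial on $N$, and $\Phi_P\in C_+^\infty(L,R)$. The transform preserves degrees and commutes with $\vee$. It commutes with left and right translations by $L$ up to the factors $\delta_P^{\pm1/2}$. It maps $C_c^\infty(G,R)$ onto $C_c^\infty(L,R)$: if $K$ is an open pro-$p$ subgroup with an Iwahori factorization, then $1_{Kl}$ goes to a unit multiple of $1_{(K\cap L)l}$.

\begin{remark}
The $\rho$-Harish-Chandra transform of \cite{SS} is $(\delta_{G,\rho}/\delta_{L,\rho_L})^{1/2}\Phi_P$, where $\delta_{G,\rho}^{1/2}$ is the shift in their zeta integrals. Multiplying their test functions by $|\nu|^{1/2}\delta_{G,\rho}^{1/2}$, and likewise on $L$, turns it into $\Phi\mapsto\Phi_P$. Their functional equation becomes \eqref{FE}, and their hypothesis \cite[(5.4)]{SS} becomes \eqref{comm}.
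\end{remark}

Choose a cocharacter $\lambda$ over $k$ with centralizer $L$, such that $P$ is the set of $g$ for which $\lim_{t\to0}\lambda(t)^{-1}g\lambda(t)$ exists. Put $a=\lambda(\varpi)$. Conjugation by $a$ contracts $\bar N$.

\begin{lemma}\label{escape}
Let $C,C'\subset G$ be compact, with $C\cap P=\emptyset$. Then $a^jC'a^{-j}\cap CN=\emptyset$ for $j\gg0$.
\end{lemma}

\begin{proof}
Otherwise $a^jc_j'a^{-j}=c_jn_j$ along a sequence $j\to\infty$, with $c'_j\in C'$, $n_j\in N$, $c_j\in C$ and $c_j\to c\in C$. Take a faithful representation $U=\bigoplus U_i$ of $G$, graded by the weights of $\lambda$. Then $P$ is the stabilizer in $G$ of the subspaces $U_{\le i}$.

Fix $i$, put $d=\dim U_{\le i}$, and let $v$ span $\bigwedge^dU_{\le i}$. This vector is fixed by $N$. It spans the weight space of $\bigwedge^dU$ of lowest $\lambda$-weight, say $b$. Therefore
\[
c_jv=a^jc'_ja^{-j}v=\varpi^{-jb}a^j(c'_jv).
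\]
The vectors $c'_jv$ are bounded, and $\varpi^{-jb}a^j$ tends to $0$ on all the other weight spaces. Hence $cv\in kv$, that is, $c$ stabilizes $U_{\le i}$. As $i$ was arbitrary, $c\in P$, a contradiction.
\end{proof}

\subsection{Descent of kernels}

\begin{proposition}\label{descent}
For each kernel $J$ on $G$ there is a unique kernel $J_P$ on $L$ such that
\begin{equation}\label{desc}
(J*\Phi)_P=J_P*\Phi_P\qquad(\Phi\in C_+^\infty(G,R)).
\end{equation}
The map $J\mapsto J_P$ is a ring homomorphism preserving degrees. It sends $\sZ(G,R)$ to $\sZ(L,R)$, and there it commutes with $\vee$. For every smooth $R[L]$-module $\sigma$, an element $z\in\sZ(G,R)$ acts on $\Ind_P^G\sigma$ by $\Ind_P^G(\sigma(z_P))$.
\end{proposition}

\begin{proof}
Let $z\in\sZ(G,R)$. For $f\in C_c^\infty(G,R)$ put
\[
\beta(f)=\int_N(z*f)(n)\,dn .
\]
This functional is invariant under left translation by $N$. We first show that $\beta(f)=0$ if $f$ vanishes on $P$.

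Choose an open pro-$p$ subgroup $K=(K\cap N)(K\cap\bar P)$ fixing $f$ on the left, with $a(K\cap\bar P)a^{-1}\subset K$. Put $f^j(g)=f(a^jga^{-j})$ for $j\geq0$. Since $z$ is conjugation invariant, $\beta(f^j)=\delta_P(a)^{-j}\beta(f)$. The function $f^j$ is left invariant under $K\cap\bar P$, so $e_K*f^j=e_{K\cap N}*f^j$. Write $z*e_K=h(g)\,dg$, where $h$ has compact support and is independent of $j$. Then
\[
\beta(f^j)=\beta(e_K*f^j)=\int_N\int_Gh(g)f^j(g^{-1}n)\,dg\,dn .
\]
The integrand vanishes unless $g\in\supp h$ and $a^jg^{-1}a^{-j}\in(\supp f)N$. By Lemma \ref{escape} this is impossible for large $j$. As $\delta_P(a)$ is a unit, $\beta(f)=0$.

Now suppose only that $f_P=0$. Choose a compact open subgroup $N_0\subset N$ with $P\cap\supp f\subset N_0L$. Then $e_{N_0}*f$ vanishes on $P$, so $\beta(f)=\beta(e_{N_0}*f)=0$. Applying this to the right translates of $f$ by $L$ gives $(z*f)_P=0$. Thus $f_P\mapsto(z*f)_P$ is a well-defined endomorphism of $C_c^\infty(L,R)$. It commutes with left and right translations, and so defines $z_P\in\sZ(L,R)$. Uniqueness, and compatibility with products, degrees and $\vee$, follow from the surjectivity of $f\mapsto f_P$.

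For a kernel $J$, put $J_P=\sum_m(J_m)_P$. Then $J_P*f_P=(J*f)_P$ lies in $C_+^\infty(L,R)$, so $J_P$ is a kernel, and \eqref{desc} holds degree by degree.

Finally, let $\Pi=\Ind_P^G\sigma$, and let $v\in\Pi$ and $f\in C_c^\infty(G,R)$ be right invariant under an open pro-$p$ subgroup $K$. A left Haar measure on $P=NL$ is $\delta_P^{-1}(l)\,dn\,dl$. Integrating over each double coset $PxK$ gives
\[
(\Pi(f)v)(1)=\int_Gf(g)v(g)\,dg=\sum_{x\in P\backslash G/K}\frac{\vol K}{\vol(P\cap xKx^{-1})}\ \sigma\big(f(\,\cdot\,x)_P\big)v(x).
\]
By \eqref{desc}, $(\Pi(z*f)v)(1)=\sigma(z_P)\big((\Pi(f)v)(1)\big)$. Taking $f=1_K$ gives $(\Pi(z)v)(1)=\sigma(z_P)v(1)$. Applied to all translates of $v$, this proves the last assertion.
\end{proof}

In particular, the hypothesis of \cite{SS} is equivalent to their conclusion.

\begin{proposition}\label{equiv}
For kernels $J$ on $G$ and $J'$ on $L$, the following are equivalent:
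\begin{enumerate}
\item[(a)] $J'=J_P$;
\item[(b)] $(\sF_J\Phi)_P=\sF_{J'}(\Phi_P)$ for all $\Phi\in C_c^\infty(G,R)$;
\item[(c)] the same identity holds for all $\Phi\in\sR(G,R)$;
\item[(d)] $\gamma(\Ind_P^G\sigma,J)=\Ind_P^G\,\gamma(\sigma,J')$ for all smooth $R[L]$-modules $\sigma$.
\end{enumerate}
When $R=\bC$, they hold as soon as $\gamma(\pi,J)=\gamma(\sigma,J')$ for each irreducible $\sigma$ and one irreducible constituent $\pi$ of $\Ind_P^G\sigma$.
\end{proposition}

\begin{proof}
The homomorphism $E\mapsto E_P$ carries $\Sigma$ into the analogous set for $L$. Hence $(E^{-1}*f)_P=E_P^{-1}*f_P$ lies in $\sR(L,R)$, and
\[
\big(\sF_J(E^{-1}*f)\big)_P=(E_P^\vee)^{-1}*J_P*f_P^\vee=\sF_{J_P}(E_P^{-1}*f_P).
\]
So (a) implies (c), and (c) implies (b). The surjectivity of $f\mapsto f_P$ shows that (b) implies (a).

By Proposition \ref{descent},
\begin{equation}\label{auto}
\gamma(\Ind_P^G\sigma,J)=\Ind_P^G\,\gamma(\sigma,J_P).
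\end{equation}
Induction is faithful, so (d) says that $\gamma(\sigma,J_P)=\gamma(\sigma,J')$ for all $\sigma$. Taking $\sigma=C_c^\infty(L,R)$ shows that this is equivalent to (a). For irreducible complex $\sigma$, the right side of \eqref{auto} is scalar, so $\gamma(\pi,J)=\gamma(\sigma,J_P)$ for every constituent $\pi$. This gives the last assertion.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over a non-archimedean local field, let $\nu$ and $\rho$ be as in Section 2, and let $P=LN$ be a parabolic subgroup. Let $R$ be any commutative $\overline{\bZ}[1/p]$-algebra. Then $\sF^\rho$ is an endomorphism of $\sR(G,R)$ satisfying the functional equation \eqref{FE}, and
\[
(\sF^\rho\Phi)_P=\sF^{\rho_L}(\Phi_P)\qquad(\Phi\in\sR(G,R)).
\]
For every smooth $R[L]$-module $\sigma$,
\[
\gamma(\Ind_P^G\sigma,J^\rho)=\Ind_P^G\,\gamma(\sigma,J^{\rho_L}).
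\]
In particular, if $\operatorname{End}_L(\sigma)=R$, then $\gamma(\pi,J^\rho)=\gamma(\sigma,J^{\rho_L})$ for every subquotient $\pi$ of $\Ind_P^G\sigma$.
\end{theorem}

\begin{proof}
By Proposition \ref{integral}, both kernels are defined and rational over $R$. Let $\sigma$ be an irreducible complex representation of $L$ and $\pi$ an irreducible constituent of $\Ind_P^G\sigma$. Then $V_\pi=\rho_L\circ\varphi_\sigma$ by (F1), so $\gamma(\pi,J^\rho)=\gamma(\sigma,J^{\rho_L})$. Proposition \ref{equiv} gives
\[
(J^\rho*f)_P=J^{\rho_L}*f_P\qquad(f\in C_c^\infty(G,\bC)).
\]
For $\Lambda$-valued $f$ both sides are $\Lambda$-valued, and their formation commutes with $\Lambda\to R$. Since such $f$ span $C_c^\infty(G,R)$, we get $(J^\rho)_P=J^{\rho_L}$ over $R$. Now apply Proposition \ref{equiv} over $R$.
\end{proof}

\section{Schwartz functions and the monoid}

In this section and the next, $G$ is split and $\rho$ is a representation of $\hG$, as in \cite{SS}. Fix a Borel subgroup $P_0$ with split maximal torus $T$ and Weyl group $W$, and let $K_0=G(\sO_k)$. Let $\xi^\vee\subset X^*(T)$ be the $W$-stable semigroup of characters pairing nonnegatively with all weights of $\rho$. The monoid $M^\rho$ is the normal reductive monoid with unit group $G$ in which the closure of $T$ is $M_T=\operatorname{Spec}k[\xi^\vee]$; see \cite[\S2]{SS}.

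Define
\[
\sS^\rho(G)=A^{-1}*C_c^\infty(G,\bC).
\]
By (F1), $V_{\tilde\pi}=V_\pi^\vee$, so $B^\vee=A$. Thus $A$ divides $D^\vee$, and $\sS^\rho(G)\subset\sR(G,\bC)$.

\begin{theorem}\label{schwartz}
\begin{enumerate}
\item[(a)] A function $\Phi\in C_+^\infty(G,\bC)$ lies in $\sS^\rho(G)$ if and only if $Z(\Phi,\pi)/L(s,V_\pi)$ is a Laurent polynomial for every irreducible $\pi$.
\item[(b)] $\sF^\rho$ is an automorphism of $\sS^\rho(G)$. Its inverse is the transform attached to $\bar\psi$.
\item[(c)] The Harish-Chandra transform maps $\sS^\rho(G)$ onto $\sS^{\rho_L}(L)$. For irreducible $\sigma$, the zeta integrals of $\Ind_P^G\sigma$ and those of $\sigma$ generate the same fractional ideal, namely $L(s,V_\sigma)\bC[X^{\pm1}]$.
\item[(d)] The support of every $\Phi\in\sS^\rho(G)$ has compact closure in $M^\rho(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Necessity follows from \eqref{mellin}. Conversely, put $\Psi=A*\Phi$ and fix a cuspidal datum $(M,\tau)$. Let $Y_j$ be the Zariski closed set of $t$ such that $\Psi_m$ annihilates $\Ind(\tau\otimes\chi_t)$ for all $m\ge j$. The $Y_j$ cover the dense open set on which this representation is irreducible. Since $\bC$ is uncountable, one of them is the whole torus. Only finitely many Bernstein components matter, as $\Psi$ is uniformly smooth. So for $m\gg0$ the function $\Psi_m$ annihilates all irreducible representations, and is zero.

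(b) Write $A^{-1}*f=(D^\vee)^{-1}*(D^\vee/A)*f$. Then \eqref{FT} and \eqref{Jrho} give
\begin{equation}\label{FS}
\sF^\rho(A^{-1}*f)=A^{-1}*\varepsilon^\vee*f^\vee .
\end{equation}
Now use $\varepsilon(\frac12,V^\vee,\bar\psi)\,\varepsilon(\frac12,V,\psi)=1$.

(c) By (F1) and Proposition \ref{descent}, $A_P$ is the element $A$ of the pair $(L,\rho_L)$. Since $(A^{-1}*f)_P=A_P^{-1}*f_P$, the transform is onto. For $\Pi=\Ind_P^G\sigma$ we also get $Z(A^{-1}*f,\Pi)=L(s,V_\sigma)Z(f,\Pi)$. The matrix entries of the $Z(f,\Pi)$ generate the unit ideal. The same computation applies to $\sigma$.

(d) We use Bernstein's asymptotic map $\mathsf B^\star$, in the form given in \cite[\S\S5--7]{BeK}. For a standard $P=LN$, it is a $G\times G$-equivariant map from uniformly smooth functions on $G$ to such functions on the variety $(G/\bar N\times N\backslash G)/L$, which contains $L$. It has the following two properties.
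\begin{itemize}
\item For each compact open $K$ there is $c$ such that $\mathsf B^\star\Phi$ and $\Phi$ agree at $\mu(\varpi)$, for all bi-$K$-invariant $\Phi$ and all dominant $\mu\in X_*(T)$ with $\langle\alpha,\mu\rangle\ge c$ for the simple roots $\alpha$ in $N$.
\item If $f$ has compact support, then every regular function is bounded on the support of $\mathsf B^\star f$ \cite[Proposition 7.1]{BeK}.
\end{itemize}

Put $\Phi^{(P)}=\delta_P^{-1/2}\,\mathsf B^\star\Phi|_L$. An antidominant character $\eta$ of $L$ extends to the regular function $(g_1,g_2)\mapsto\langle v^*,g_1v\rangle\langle v^*,g_2v\rangle$, where $v$ is a lowest weight vector of weight $\eta$ and $v^*$ is the dual weight vector. So $\val\eta$ is bounded below on $\supp f^{(P)}$. Moreover, for the action by right translations, $\Phi\mapsto\Phi^{(P)}$ factors through an $L$-map from the normalized Jacquet module. Frobenius reciprocity and Proposition \ref{descent} therefore give $(z*f)^{(P)}=z_P*f^{(P)}$ for $z\in\sZ(G,\bC)$.

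Let $\Phi=A^{-1}*f$, with $f$ bi-$K$-invariant, and choose one $c$ for all standard $P$. The function $f$ has finitely many translates under $K_0\times K_0$. By the Cartan decomposition, it is enough to show that the points $\mu(\varpi)\in\supp\Phi$ with $\mu$ dominant are relatively compact in $M_T(k)$. This means that $\langle\eta,\mu\rangle$ is bounded below for each $\eta\in\xi^\vee$. The minimum over $W\eta$ is attained at its antidominant member, so we may take $\eta$ antidominant.

Given $\mu$, let $P=LN$ be the standard parabolic subgroup such that the simple roots of $L$ are those with $\langle\alpha,\mu\rangle<c$. Put $\eta_L=\sum_{w\in W_L}w\eta$. This is a character of $L$, antidominant for $G$, and it lies in $\xi^\vee$. For irreducible $\sigma$, the value of $A_P$ at $\sigma\otimes y^{\val\eta_L}$ is then a polynomial in $y$. Hence $A_P$, and with it $A_P^{-1}$, is supported on $\{\val\eta_L\ge0\}$. With $m=\langle\nu,\mu\rangle$, we have
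\[
0\ne(\Phi_m)^{(P)}(\mu(\varpi))=\big((A_P^{-1})_m*f^{(P)}\big)(\mu(\varpi)).
\]
Thus $\langle\eta_L,\mu\rangle$ is bounded below in terms of $f$, $\eta$ and $P$. Finally, $\eta_L-|W_L|\eta$ is a fixed combination of the simple roots of $L$, on which $\mu$ is bounded. There are finitely many $P$, so $\langle\eta,\mu\rangle$ is bounded below.
\end{proof}

\begin{remark}
By (c) and Theorem \ref{main}, the $L$- and $\varepsilon$-factors defined by $\sS^\rho$ are multiplicative as well. For $G=GL_n$, the polynomial $L(s,\pi,\rho)^{-1}$ divides $L(s,V_\pi)^{-1}$. Hence by (a), $\sS^\rho(G)$ contains the unitarily normalized Schwartz spaces of \cite{GJ} and \cite{HY}.
\end{remark}

\section{Example: tori and the basic function}

\subsection{The basic function}
For spherical $\pi$, (F1) shows that $\varphi_\pi$ is the unramified parameter given by the Satake isomorphism. The basic function is therefore
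\[
\phi^\rho=A^{-1}*1_{K_0}=(D^\vee)^{-1}*1_{K_0},\qquad Z(\phi^\rho,\pi)=L(s,\pi,\rho)\,\pi(1_{K_0}).
\]
It lies in $\sS^\rho(G)$ and takes values in $\Lambda$. By \eqref{FS}, it is fixed by $\sF^\rho$ when $\psi$ has conductor $\sO_k$.

Hsu and Yao \cite{HY} observed that, contrary to \cite[Proposition 5.3]{SS}, the space $C_c^\infty+\sF^\rho(C_c^\infty)$ does not in general contain $\phi^\rho$. Indeed, by \eqref{Jrho}, an identity $\phi^\rho=f_1+\sF^\rho f_2$ would prevent $A$ and $A^\vee$ from vanishing at the same spherical representation. But two distinct weights $\mu,\mu'$ of $\rho$ are linearly independent, so there is $t\in\hat T$ with $\mu(t)=q^{1/2}$ and $\mu'(t)=q^{-1/2}$, and this is a common zero. For this reason we have proved \eqref{comm} on a larger space.

\subsection{The kernel of the torus}
Let $\mu_1,\dots,\mu_n:\bG_m\to T$ be the weights of $\rho$. The convolution of the push-forwards of Tate's kernel $\psi(x)|x|^{-1/2}d^+x$ along the $\mu_i$ has $\gamma$-factor $\prod_i\gamma(s,\chi\circ\mu_i,\psi)$ at a character $\chi$. So it equals $J^{\rho_T}$, which is thus the torus kernel of \cite{BK,Ngo}. Theorem \ref{main} identifies it with the descent of $J^\rho$ along $P_0$, on all test functions. In \cite[\S6]{SS} this is obtained on spherical ones.

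Ng\^o \cite{Ngo} suggested that $J^\rho$ might simply be patched together from the kernels of its maximal tori. Over $\bC$ this fails; see \cite{Luo}. For the split torus, a version of it holds modulo odd primes dividing $q-1$.

\begin{proposition}
Let $R$ be a $\Lambda$-algebra of odd prime characteristic $\ell$ in which $q^{1/2}=1$. Let $K\subsetneq K_0$ be a principal congruence subgroup. Then $(J^\rho*1_K)|_T=J^{\rho_T}*1_{K\cap T}$ over $R$.
\end{proposition}

\begin{proof}
Let $N$ be the unipotent radical of $P_0$, with $\vol(K\cap N)=1$, and put $\Psi=J^\rho*1_K$. Since $\delta_{P_0}^{1/2}=1$ in $R$, Theorem \ref{main} gives
\[
(J^{\rho_T}*1_{K\cap T})(t)=\sum_{n\in(K\cap N)\backslash N}\Psi(nt).
\]
The summand is invariant under conjugation of $n$ by the $\ell$-torsion subgroup $T[\ell]$. As $\ell$ is odd and divides $q-1$, every root is nontrivial on $T[\ell]$, so $T[\ell]$ fixes no element $n\ne1$ of $N$. A fixed coset of the pro-$p$ group $K\cap N$ contains a fixed element, because $\ell\neq p$. Hence all orbits other than the trivial coset have size divisible by $\ell$, and the sum is $\Psi(t)$.
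\end{proof}

\section{The global case; multiplicativity from the functional equation}

Let $F$ be a global field with adele ring $\bA$, and $\psi=\prod\psi_v$ a nontrivial character of $F\backslash\bA$. Let $G$ be a split reductive group, with $\nu$ and a representation $\rho$ of $\hG$ as before. A \emph{family} for $(G,\rho)$ is a collection of rational complex kernels $J_v$ on $G(F_v)$, one for each finite place, such that $\gamma(\pi_v,J_v)=\gamma(s,V_{\pi_v},\psi_v)$ for all spherical irreducible $\pi_v$. The kernels $J_v^\rho$ form a family.

Given a family, write $\gamma_v(s,\pi_v)$ for $\gamma(\pi_v,J_v)$ at finite places, and for the factor defined by the Langlands parameter at archimedean places. We say that the family \emph{satisfies the functional equation} at an irreducible automorphic representation $\pi$ if the partial $L$-functions of $\pi$ and $\tilde\pi$ continue meromorphically and
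\begin{equation}\label{GFE}
L^S(s,\pi,\rho)=\prod_{v\in S}\gamma_v(s,\pi_v)\cdot L^S(1-s,\tilde\pi,\rho)
\end{equation}
for all sufficiently large finite sets of places $S$. This is the identity that the conjectural Poisson formula of \cite{BK} is designed to produce.

\subsection{Number fields}

\begin{theorem}\label{nf}
Let $F$ be a number field and $P=LN$ a standard parabolic subgroup. Suppose that families $(J_v)$ for $(G,\rho)$ and $(J'_v)$ for $(L,\rho_L)$ satisfy the functional equation at all automorphic representations. Then $J'_v=(J_v)_P$ for every finite $v$. Hence they commute with the Harish-Chandra transform and their $\gamma$-factors are multiplicative. In particular, taking $L=G$, there is at most one such family for $(G,\rho)$.
\end{theorem}

\begin{proof}
Fix $v$ and $m$, and put $u=((J_v)_P-J'_v)_m^\vee\in\sZ(L(F_v),\bC)$. Let $\sigma$ be an automorphic representation of $L$ that is spherical at all finite places other than $v$. We claim that $\sigma_v(u)=0$.

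Let $\eta\in X^*(L)$ be sufficiently deep in the chamber of $P$, and put $\sigma'=\sigma\otimes|\eta|$. At an archimedean place $w$, the representation $\Ind\sigma'_w$ is then a quotient of a standard module. It therefore has an irreducible quotient $\pi_w$ whose parameter is the image of that of $\sigma'_w$. At finite $w\ne v$, let $\pi_w$ be the spherical constituent of $\Ind\sigma'_w$. At $v$, take any irreducible constituent. By \cite[Proposition 2]{Lan} and induction in stages, $\pi=\bigotimes\pi_w$ is automorphic.

Compare \eqref{GFE} for $\pi$ and for $\sigma'$. All terms away from $v$ agree, so $\gamma(\pi_v,J_v)=\gamma(\sigma'_v,J'_v)$. By \eqref{auto}, $\sigma'_v(u)=0$. The characters $|\eta|_v$ in question are Zariski dense among the unramified characters of $L(F_v)$, and the claim follows.

Now take any $f_v\in C_c^\infty(L(F_v))$ and $f_\infty\in C_c^\infty(L(F_\infty))$, and put
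\[
f=f_\infty\otimes(u*f_v)\otimes\bigotimes_{w\ne v,\ w<\infty}1_{L(\sO_w)}.
\]
By the claim, $f$ annihilates every irreducible unitary automorphic representation of $L$. By Langlands' spectral decomposition \cite{MW}, it annihilates $L^2(L(F)\backslash L(\bA))$. Its continuous integral kernel then vanishes, and so $\sum_{x\in L(F)}f(x)=0$. If $f_\infty(1)=1$ and the support of $f_\infty$ is small enough, only $x=1$ contributes. Thus $(u*f_v)(1)=0$ for all $f_v$, and $u=0$. The remaining assertions follow from Proposition \ref{equiv}.
\end{proof}

\subsection{Function fields}
Let $F$ be a function field with field of constants $\bF$, and let $Z_G$ be the center of $G$. Here cusp forms suffice, and all solutions can be listed.

\begin{theorem}\label{ff}
A family $(J_v)$ for $(G,\rho)$ satisfies the functional equation at all cuspidal representations if and only if there is $z\in Z_G(\bF)$ such that $J_v(g)=J_v^\rho(zg)$ for all $v$. In that case $((J_v)_P)$ is a family for $(L,\rho_L)$ with the same property, for every standard parabolic subgroup $P=LN$.
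\end{theorem}

The role of the archimedean places is taken by an auxiliary place of large degree. We use the affine generic characters of Gross and Reeder \cite[\S9]{GR}, and globalize by Poincar\'e series as in \cite[Appendice 1]{Hen} and \cite{GaL}.

\begin{lemma}\label{aux}
Let $\Gamma\subset G(F)$ be a finite set containing $Z_G(\bF)$. For infinitely many places $w$ there is $f_w\in C_c^\infty(G(F_w))$, supported in $G(\sO_w)$, such that:
\begin{enumerate}
\item[(i)] $f_w=1$ on $Z_G(\bF)$ and $f_w=0$ on the rest of $\Gamma$;
\item[(ii)] every irreducible $\tau$ with $\tau(f_w)\ne0$ is supercuspidal, and is the component at $w$ of a cuspidal representation that is spherical at all other places.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\Gamma\subset G_\ad(F)$ be the union of $G_\ad(\bF)$ and the image of $\Gamma$. A nontrivial element of $G_\ad(F)$ acts nontrivially on the flag variety, whose $F$-points are dense. So there is a Borel subgroup $Q$ over $F$ whose image in $G_\ad$ contains no nontrivial element of $\bar\Gamma$. For almost all $w$ these data are integral at $w$, the set $\Gamma$ injects modulo $w$, and no nontrivial element of $\bar\Gamma$ reduces into the image of $Q$. Take such a $w$ of degree prime to the order of $\pi_1(G_\ad)$. There are infinitely many, since $F$ has places of every large degree.

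Let $I\subset G(\sO_w)$ be the Iwahori subgroup defined by $Q$, and $I_+$ its pro-$p$ radical. Let $\chi$ be a character of $I_+$ that is nontrivial on the root groups of the simple affine roots and trivial on those of the other positive affine roots. Extend it trivially to $Z_G(\bF)I_+$, and let $f_w$ be $\chi^{-1}$ extended by zero. An element of $\Gamma\cap Z_G(\bF)I_+$ is central by the choice of $Q$. Its reduction then lies in $Z_G(\bF)$, and so does the element itself. This proves (i).

If $\tau(f_w)\ne0$, then $\tau$ has a matrix coefficient $c$ with $c(1)=1$ that transforms by $\chi$ on both sides. An element of the extended affine Weyl group that moves the alcove of $I$ sends some simple affine root to a positive nonsimple one, because it preserves the weighted sum of the heights of the simple affine roots. Hence $c$ vanishes on the corresponding double coset of $I$. So $c$ is supported on the stabilizer of the alcove, which is compact modulo the center, and $\tau$ is supercuspidal.

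The central character of $\tau$ is trivial on $Z_G(\bF)$, which is the group of elements of $Z_G(F)$ integral outside $w$. It therefore extends to a character $\omega$ of $Z_G(F)\backslash Z_G(\bA)$ that is unramified outside $w$. Let $h$ be the function supported on $Z_G(\bA)G(F_w)\prod_{v\ne w}G(\sO_v)$ that transforms by $\omega$, is invariant under the last factor, and equals $c$ on $G(F_w)$. Form the cusp form
\[
\theta(g)=\sum_{x\in Z_G(F)\backslash G(F)}h(xg).
\]

Suppose $h(x)\ne0$. The image $\bar x\in G_\ad(F)$ is integral outside $w$ and stabilizes the alcove at $w$. Its Kottwitz invariants $\kappa_v(\bar x)\in\pi_1(G_\ad)$ satisfy $\sum_v\deg(v)\kappa_v(\bar x)=0$. This is the product formula, since $G_\ad(F)$ is generated by a split torus and root subgroups. By the choice of $\deg w$ we get $\kappa_w(\bar x)=0$, so $\bar x$ lies in the Iwahori subgroup at $w$. Then $\bar x\in G_\ad(\bF)$, and $\bar x=1$ by the choice of $Q$. Thus $\theta(1)=1$. The space of cusp forms with central character $\omega$ is semisimple, and any irreducible summand on which $\theta$ has nonzero projection satisfies (ii).
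\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}]
Let $\pi$ be cuspidal. After an unramified twist its central character has finite order, and V.~Lafforgue \cite{VL} attaches to it a global $\ell$-adic parameter. By \cite{GeL,LH}, the semisimplified restriction of this parameter at each $v$ is $\varphi_{\pi_v}$. Undo the twist and compose with $\rho$. The functional equation of $\ell$-adic $L$-functions and the product formula for its constant \cite{De1,Lau} give \eqref{GFE} for $(J^\rho_v)$, since local $\gamma$-factors depend only on semisimplifications. Translation by $z\in Z_G(\bF)$ multiplies the factor at $v$ by $\omega_{\pi_v}(z)$, where $\omega_{\pi_v}$ is the central character. These numbers are $1$ for spherical $\pi_v$ and have product $1$. This proves sufficiency.

Conversely, put $r_v(\pi_v)=\gamma(\pi_v,J_v)/\gamma(\pi_v,J_v^\rho)$, a rational function of $Y=|\bF|^{1/2-s}$. It equals $1$ for spherical $\pi_v$, and
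\begin{equation}\label{prod}
\prod_vr_v(\pi_v)=1\qquad\text{for all cuspidal }\pi.
\end{equation}
Let $S$ be a nonempty finite set of places and $G_S=\prod_{v\in S}G(F_v)$. Fix $m$. The coefficient of $Y^{-m}$ in
\[
\prod_{v\in S}\gamma(\pi_v,J_v)-\prod_{v\in S}\gamma(\pi_v,J^\rho_v)
\]
is given by an element $u$ of the Bernstein center of $G_S$. Let $f_S\in C_c^\infty(G_S)$. Let $\Gamma$ consist of $Z_G(\bF)$ and of the finitely many $x\in G(F)$ that are integral outside $S$ and lie in $\supp(u*f_S)$. Choose $w\notin S$ and $f_w$ by Lemma \ref{aux}, and put
\[
f=(u*f_S)\otimes f_w\otimes\bigotimes_{v\notin S,\ v\ne w}1_{G(\sO_v)}.
\]

Suppose $\pi(f)\neq0$ for some cuspidal $\pi$. Then $\pi$ is spherical outside $S\cup\{w\}$. By (ii) and \eqref{prod}, $r_w(\pi_w)=1$. Now \eqref{prod} for $\pi$ itself shows that $u$ annihilates $\bigotimes_{v\in S}\pi_v$, a contradiction. So $f$ annihilates all cuspidal representations.

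By (ii), $f_w$ lies in the supercuspidal blocks of the Hecke algebra. Hence the compactly supported function $g\mapsto\sum_{x\in G(F)}f(xg)$ on $G(F)\backslash G(\bA)$ is cuspidal. It is orthogonal to the cusp forms of every central character, and so it vanishes. At $g=1$, property (i) gives
\[
\sum_{x\in Z_G(\bF)}(u*f_S)(x)=0 .
\]
This holds for all $f_S$, so $u$ annihilates every representation of $G_S$ on which $Z_G(\bF)$ acts trivially. As $m$ was arbitrary,
\begin{equation}\label{pexider}
\prod_{v\in S}r_v(\pi_v)=1\quad\text{whenever }\prod_{v\in S}\omega_{\pi_v}\text{ is trivial on }Z_G(\bF),
\end{equation}
the $\pi_v$ now being arbitrary irreducible representations.

Each character of $Z_G(\bF)$ occurs in the principal series at each place. Taking $|S|=2$ in \eqref{pexider} shows that $r_v(\pi_v)$ is nonzero and depends only on $\omega_{\pi_v}|_{Z_G(\bF)}$, and not on $v$. Taking $|S|=3$ shows that it is multiplicative in this character. A homomorphism from a finite group to $\bC(Y)^\times$ takes values in roots of unity. Hence $r_v(\pi_v)=\omega_{\pi_v}(z)$ for one $z\in Z_G(\bF)$, and $J_v(g)=J_v^\rho(zg)$.

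Finally, Theorem \ref{main} gives $(J_v)_P(l)=J_v^{\rho_L}(zl)$. Since $z\in Z_L(\bF)$, the last assertion follows from sufficiency applied to $L$.
\end{proof}

\end{document}
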